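\documentclass[12pt, reqno]{amsart}

\usepackage{amssymb}
\usepackage{thmtools}
\usepackage{thm-restate}
\usepackage{geometry}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}

\declaretheorem[name=Theorem,numberwithin=section]{thm}
\declaretheorem[name=Lemma,sibling=thm]{lemma}
\declaretheorem[name=Proposition,sibling=thm]{prop}
\declaretheorem[name=Corollary,sibling=thm]{cor}
\declaretheorem[name=Definition,sibling=thm,style=definition]{defn}
\declaretheorem[name=Question,sibling=thm,style=definition]{question}
\declaretheorem[name=Remark,sibling=thm,style=remark]{remark}
\declaretheorem[name=Claim,sibling=thm,style=remark]{claim}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\inv}{^{-1}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{The eccentricity of locally compact groups}
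\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We answer a question of Hurtado by showing that no lattice in a higher rank Lie group has bounded eccentricity. Leaving aside groups of intermediate growth, we classify the groups of bounded eccentricity and the asymptotically spherical groups among finitely generated groups, real and $p$-adic Lie groups, and locally compact groups with a loxodromic action on a hyperbolic space. We also classify all coarsely two-point homogeneous locally compact groups, which gives a coarse form of theorems of Tits, Wang, Macpherson and Ivanov.
\end{abstract}

\maketitle

\tableofcontents

\section{Length functions up to scale}

Throughout, $G$ is a metrisable locally compact group that is compactly generated and not compact. Infinite finitely generated groups are included as the discrete case. We write $|g|$ for the word length with respect to a fixed compact symmetric generating set, and $g\to\infty$ means $|g|\to\infty$.

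A function $\ell\colon G\to[0,\infty[$ is a {\em length function} if $\ell(g\inv h)$ is a metric on $G$. For our groups, the {\em maximal} length functions of \cite{Ros} are those for which this metric induces the topology and is quasi-isometric to the word metric. Any two of them are thus comparable, and their failure to be asymptotically proportional is measured by the pseudometric
$$
\alpha(\ell_1,\ell_2)=\log\,\limsup_{g\to\infty}\frac{\ell_1(g)}{\ell_2(g)}\;-\;\log\,\liminf_{g\to\infty}\frac{\ell_1(g)}{\ell_2(g)}
$$
of \cite{RZ}. Let $\M(G)$ be the metric space obtained by identifying maximal length functions at distance $0$.

\begin{defn}
The group $G$ has {\em bounded eccentricity} if $\M(G)$ is bounded. It is {\em asymptotically spherical} if $\M(G)$ is a single point.
\end{defn}

The first notion is due to S. Hurtado, who asked whether it holds for lattices in higher rank Lie groups (see \cite[Section 1]{RZ}). The second is due to C. Rosendal and J. Zomback \cite{RZ}, who found a sufficient condition for it and left open the problem of determining the groups that satisfy it. We take up both problems. The answer to Hurtado's question is negative in the strongest sense.

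\begin{restatable}{thm}{thmuniversal}\label{thm:universal}
If $\Gamma$ is a finitely generated group of exponential growth, then $\M(\Gamma)$ contains an isometric copy of $\ell^\infty(\N)$ and hence of every separable metric space. In particular, no lattice in a non-compact connected semisimple Lie group with finite centre has bounded eccentricity.
\end{restatable}

To state the classification, we need a list of groups.

\begin{defn}
A {\em model group} is a locally compact group of one of the following types.
\begin{itemize}
\item[(E)] A closed cocompact subgroup of ${\sf Isom}(\R^n)$, $n\geqslant 1$, in which the translations form a cocompact subgroup. It is {\em irreducible} if its linear parts act irreducibly on $\R^n$. Its {\em rank} is $n$.
\item[(S)] A group with a closed cocompact normal subgroup $M=M_1\times\cdots\times M_p$, $p\geqslant1$. Here either every $M_i$ is a non-compact connected simple Lie group with trivial centre, or every $M_i$ is the quotient of a group $\mathbf H(k)$ by its centre, where $\mathbf H$ is an absolutely simple, simply connected, isotropic algebraic group over a non-archimedean local field $k$. The group is {\em irreducible} if it permutes the $M_i$ transitively. Its {\em rank} is the sum of the split ranks of the $M_i$.
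\item[(T)] A closed cocompact group of automorphisms of a locally finite semiregular tree with infinitely many ends, acting $2$-transitively on the ends. It counts as irreducible and of rank $1$.
\end{itemize}
The following irreducible model groups are called {\em standard}:
\begin{enumerate}
\item $\Z$, $D_\infty$, $\R$ and ${\sf Isom}(\R)$,
\item $F_0\ltimes\R^n$, where $n\geqslant 2$ and $F_0\leqslant{\sf O}(n)$ is closed and transitive on the sphere,
\item open subgroups of the isometry group of a rank one symmetric space of non-compact type,
\item the groups of type (T).
\end{enumerate}
\end{defn}

A totally disconnected group is {\em locally linear} if some compact open subgroup has a continuous faithful finite-dimensional representation over a local field. Discrete groups, $p$-adic Lie groups and closed subgroups of ${\sf GL}_n(k)$, for $k$ non-archimedean, are locally linear. A group has {\em intermediate growth} if the Haar measure of its balls grows subexponentially but is not bounded by a polynomial.

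\begin{restatable}{thm}{thmclassification}\label{thm:classification}
Suppose that at least one of the following holds.
\begin{itemize}
\item[(a)] The identity component $G^\circ$ is not compact.
\item[(b)] $G/G^\circ$ is locally linear and not of intermediate growth.
\item[(c)] $G$ acts continuously and isometrically on a geodesic Gromov hyperbolic space, and some element is loxodromic.
\end{itemize}
Then $G$ has bounded eccentricity if and only if $G/Q$ is an irreducible model group for some compact normal subgroup $Q$. In that case $\M(G)$ is compact and has diameter at most $\log r$, where $r$ is the rank. Moreover, $G$ is asymptotically spherical if and only if $G/Q$ is standard for some compact normal subgroup $Q$.
\end{restatable}

\begin{cor}\label{cor:discrete}
Let $\Gamma$ be an infinite finitely generated group that is not of intermediate growth. Then $\Gamma$ has bounded eccentricity if and only if it has a normal subgroup $\Z^n$ of finite index such that the conjugation action on $\Z^n\otimes\R$ is irreducible. It is asymptotically spherical if and only if it is virtually cyclic.
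\end{cor}

For model groups we identify $\M(G)$ with a space of norms. This settles two further questions from \cite{RZ}: the space $\M(C_4\ltimes\Z^2)$ has diameter exactly $\log 2$, and Cornulier's property (PL) does not imply asymptotic sphericity.

Theorem \ref{thm:classification} does not cover every locally compact group. What is left open, namely just infinite groups of intermediate growth and certain totally disconnected groups built from simple ones, is described at the end of Section \ref{sec:classification}. Our last theorem has no exceptions. It concerns the hypothesis under which \cite{RZ} proves sphericity. For $\Omega\subseteq G$, write $\Omega g^{\pm}\Omega=\Omega g\Omega\cup\Omega g\inv\Omega$.

\begin{defn}\label{def:twopoint}
The group $G$ is {\em coarsely two-point homogeneous} if it has a maximal length function $\ell$ such that, for every $R$, there is a compact set $\Omega$ for which
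$$
|\ell(g)-\ell(h)|\leqslant R\quad\Longrightarrow\quad h\in\Omega g^\pm\Omega .
$$
\end{defn}

If $G$ acts properly on a metric space with base point $o$, the condition $h\in\Omega g^\pm\Omega$ says that some element of $G$ carries $o$ and $go$ to within bounded distance of $o$ and $ho$, in one order or the other. In view of Lemma \ref{lem:smoothing} below, every locally compact group satisfying the hypotheses of the main theorem of \cite{RZ} is therefore coarsely two-point homogeneous.

\begin{restatable}{thm}{thmtwopoint}\label{thm:twopoint}
The group $G$ is coarsely two-point homogeneous if and only if $G/Q$ is standard for some compact normal subgroup $Q$.
\end{restatable}

J. Tits \cite{Tits} and H.-C. Wang \cite{Wang} classified the connected, locally compact, two-point homogeneous metric spaces. H. D. Macpherson \cite{Mac} and A. A. Ivanov \cite{Iva} classified the infinite, locally finite, distance-transitive graphs. Theorem \ref{thm:twopoint} yields a common coarse version of these results.

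\begin{restatable}{cor}{corspaces}\label{cor:spaces}
Let $X$ be an unbounded proper geodesic metric space. Suppose there is $\rho$ such that, whenever $d(x,y)=d(x',y')$, some isometry carries $x$ and $y$ to within distance $\rho$ of $x'$ and $y'$, in some order. Then there are $\lambda>0$ and a coarsely surjective map $\phi\colon X\to Y$ with
$$
d(\phi x,\phi y)=\lambda\, d(x,y)+O(1),
$$
where $Y$ is a Euclidean space, a rank one symmetric space of non-compact type, or a locally finite semiregular tree.
\end{restatable}

Several earlier results are close to ours. For non-elementary word hyperbolic groups, the unboundedness of $\M(\Gamma)$ follows from work of E. Oreg\'on-Reyes \cite{OR}. That invariant metrics on $\Z^n$ and on reductive groups are governed by norms goes back to D. Burago \cite{Bur} and to H. Abels and G. Margulis \cite{AM}, who obtain bounded errors under geodesic hypotheses. Y. de Cornulier \cite{Cor} used the irreducibility of the Weyl group to prove property (PL). Section \ref{sec:cartan} is an elementary asymptotic version of these ideas. Our treatment of case (c) is modelled on the construction of quasimorphisms in \cite{BF,CF}, and Section \ref{sec:twopoint} uses an equivariant form of an argument of M. Tointon and A. Yadin \cite{TY}.


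\section{Gauges}

Most functions that we construct are neither continuous nor exactly subadditive. We first check that this does not matter.

\begin{defn}
A {\em gauge} is a function $L\colon G\to[0,\infty[$ that is bounded on compact sets and satisfies
$$
L(g\inv)\leqslant L(g)+C\qquad\text{and}\qquad L(gh)\leqslant L(g)+L(h)+C
$$
for some constant $C$. It is {\em full} if $\liminf_{g\to\infty}L(g)/|g|>0$, and {\em sublinear} if $L(g)/|g|\to0$.
\end{defn}

Every gauge is $O(|g|+1)$, so the full gauges are those quasi-isometric to the word length. Also, if $\Omega$ is compact, then $L(h)-L(g)$ is uniformly bounded over all $g\in G$ and $h\in\Omega g^\pm\Omega$.

\begin{lemma}\label{lem:smoothing}
Every full gauge is at bounded distance from a maximal length function.
\end{lemma}

\begin{proof}
Replacing $L$ by $\max\{L(g),L(g\inv)\}+C$, we may assume that $L$ is symmetric and subadditive. Choose a maximal length function $\ell_0$ and a constant $C'$ with $L\leqslant\ell_0+C'$, and put
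$$
\phi(x)=\inf_{y\in G}\big(L(y)+\ell_0(y\inv x)\big),\qquad \ell_1(g)=\sup_{x\in G}|\phi(xg)-\phi(x)|.
$$
Then $L-C'\leqslant\phi\leqslant L$. The function $\ell_1$ is symmetric and subadditive, and $\ell_1\leqslant\ell_0$. Since $|L(xg)-L(x)|\leqslant L(g)$, we have $\ell_1\leqslant L+C'$. Taking $x=1$ gives $\ell_1\geqslant L-C'-L(1)$. So $\ell=\ell_1+\min\{\ell_0,1\}$ is a length function at bounded distance from $L$. It induces the topology because $\min\{\ell_0,1\}\leqslant\ell\leqslant2\ell_0$.
\end{proof}

We may therefore use full gauges in the definition of $\M(G)$ and in Definition \ref{def:twopoint}. If $Q$ is a compact normal subgroup, a gauge $L$ is at bounded distance from $g\mapsto\sup_{q\in Q}L(gq)$, which descends to $G/Q$. Hence $\M(G)=\M(G/Q)$, and $G$ is coarsely two-point homogeneous if and only if $G/Q$ is. We shall factor out compact normal subgroups freely.

\begin{lemma}\label{lem:dichotomy}
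Suppose that $G$ has bounded eccentricity. Then
\begin{enumerate}
\item every gauge is sublinear or full,
\item every closed normal subgroup is compact or cocompact,
\item $G$ is unimodular.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s_-$ and $s_+$ be the lower and upper limits of $L(g)/|g|$. For $t>0$, the gauge $|\cdot|+tL$ is full and lies at distance $\log\frac{1+ts_+}{1+ts_-}$ from $|\cdot|$. This is unbounded in $t$ if $s_-=0<s_+$, which proves (1).

Suppose that the closed normal subgroup $H$ is not cocompact, and let $L(g)$ be the word length of $gH$ in $G/H$. For every $n$ there is $g$ with $L(g)=|g|=n$. By (1), $L$ is full. As it vanishes on $H$, the subgroup $H$ is compact.

Finally, apply (2) to the kernel of the modular function. If the kernel is cocompact, the modular function has compact image and is trivial. If it is compact, then $G$ is compact-by-abelian and hence unimodular.
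\end{proof}


\section{Discrete groups of exponential growth}

The obstruction behind Theorem \ref{thm:universal} is entropy. Adding a sparse sequence of very long generators keeps the growth rate bounded, and so it cannot shorten all elements.

\thmuniversal*

\begin{proof}
Let $S$ be the finite symmetric generating set defining $|\cdot|$. Choose $h>0$ such that the ball of radius $n$ has at least $e^{hn}$ elements for all $n$. Choose $\beta>0$ with
$$
|S|e^{-\beta}+2\sum_{j\geqslant1}e^{-\beta j}\leqslant\tfrac12,
$$
and put $c=h/(2\beta)$. Suppose we are given a set $J\subseteq\N=\{1,2,\ldots\}$, together with elements $\gamma_j\in\Gamma$ and integers $w_j\geqslant j$ for $j\in J$. Let $L_J(g)$ be the least cost of a word representing $g$, where letters of $S$ cost $1$ and the letters $\gamma_j^{\pm1}$, $j\in J$, cost $w_j$. This is a length function and $L_J\leqslant|\cdot|$.

\begin{claim}
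There are arbitrarily long elements $g$ with $L_J(g)\geqslant c|g|$.
\end{claim}

\begin{proof}[Proof of claim]
Summing over all words gives $\sum_ge^{-\beta L_J(g)}\leqslant\sum_{k\geqslant0}2^{-k}=2$. So at most $2e^{hn/2}$ elements satisfy $L_J(g)\leqslant cn$. For large $n$, some $g$ therefore satisfies $cn<L_J(g)\leqslant|g|\leqslant n$.
\end{proof}

In particular, $c\leqslant1$. Using the claim, we choose recursively
$$
w_j=j+|\gamma_1|+\cdots+|\gamma_{j-1}|
$$
and an element $\gamma_j$ with $|\gamma_j|\geqslant jw_j$ and $L_{\{1,\ldots,j-1\}}(\gamma_j)\geqslant c|\gamma_j|$. A word containing a letter $\gamma_i^{\pm1}$ with $i>j$ costs at least $|\gamma_j|$. Hence, for every $J\subseteq\N$,
\begin{equation}\label{eq:independent}
L_J(\gamma_j)\leqslant|\gamma_j|/j\quad\text{if }j\in J,\qquad\qquad L_J(\gamma_j)\geqslant c|\gamma_j|\quad\text{if }j\notin J.
\end{equation}

Partition $\N$ into infinite sets $I_1,I_2,\ldots$ and write $L_m=L_{\N\setminus I_m}$. For a bounded real sequence $t=(t_m)$, set
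$$
\ell_t(g)=\max\Big\{\sup_m e^{t_m}L_m(g),\;\; c\,e^{\inf t}|g|\Big\}.
$$
This length function is bi-Lipschitz to $|\cdot|$ and thus maximal. If $u$ is another bounded sequence, then
$$
e^{\inf(t-u)}\ell_u\;\leqslant\;\ell_t\;\leqslant\;e^{\sup(t-u)}\ell_u.
$$
On the other hand, \eqref{eq:independent} shows that $\ell_t(\gamma_j)=e^{t_m}L_m(\gamma_j)$ for all large $j\in I_m$. So $\ell_t/\ell_u$ tends to $e^{t_m-u_m}$ along these $\gamma_j$. It follows that
$$
\alpha(\ell_t,\ell_u)=\sup(t-u)-\inf(t-u).
$$
Sending $x\in\ell^\infty(\N)$ to $\ell_t$ with $t=\frac12(x_1,-x_1,x_2,-x_2,\ldots)$ is therefore an isometric embedding.

The lattices in the statement are finitely generated and non-amenable, so they have exponential growth.
\end{proof}

\begin{remark}
The answer to Hurtado's question stays negative if only word lengths are allowed. Suppose that $\Gamma$ has exponential growth and contains an element $a$ with $\tau=\lim_n|a^n|/n>0$, as do the lattices above. Let $\rho_T$ be the word length for $S\cup\{a^{\pm T}\}$. The powers of $a^T$ show that $\liminf\rho_T(g)/|g|\leqslant1/(T\tau)$. Since the $\rho_T$-ball of radius $n$ has at most $(|S|+3)^n$ elements, we also have $\limsup\rho_T(g)/|g|\geqslant h/\log(|S|+3)$. Thus $\alpha(\rho_T,|\cdot|)\geqslant\log T-O(1)$.
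\end{remark}


\section{Groups with a Cartan projection}\label{sec:cartan}

We now compute $\M(G)$ for the model groups.

\begin{defn}
Let $V$ be a Euclidean vector space and $F\leqslant{\sf O}(V)$ a compact group containing $-1$. A map $\kappa\colon G\to V$ is a {\em Cartan projection} if the following hold.
\begin{itemize}
\item[(K1)] For every $F$-invariant norm $N$, the function $N\circ\kappa$ is a full gauge.
\item[(K2)] For every $R$, there is a compact set $\Omega$ such that $h\in\Omega g^\pm\Omega$ whenever ${\sf dist}\big(\kappa(h),F\kappa(g)\big)\leqslant R$.
\item[(K3)] There are a closed cocompact subgroup $A\leqslant V$ and a homomorphism $v\mapsto a_v$ from $A$ to $G$ with $\kappa(a_v)\in Fv$.
\end{itemize}
\end{defn}

For norms on $V$, put $\alpha(N_1,N_2)=\log\max(N_1/N_2)-\log\min(N_1/N_2)$.

\begin{prop}\label{prop:norms}
If $\kappa$ is a Cartan projection, then $N\mapsto N\circ\kappa$ induces an isometry from the space of $F$-invariant norms, modulo scalars, onto $\M(G)$. Consequently,
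\begin{enumerate}
\item if $F$ is reducible, then $\M(G)$ is unbounded,
\item if $F$ is irreducible, then $\M(G)$ is compact of diameter at most $\log\dim V$,
\item $\M(G)$ is a point if and only if $F$ is transitive on the unit sphere of $V$.
\end{enumerate}
\end{prop}

\begin{proof}
The directions of elements of $A$ are dense, so (K1) and (K3) show that the map preserves $\alpha$. To see that it is onto, let $L$ be a full gauge. By (K1) and (K3), $L(a_v)$ is comparable to $\norm v$ up to an additive constant. The limit
$$
N(v)=\lim_{n\to\infty}L(a_{nv})/n,\qquad v\in A,
$$
exists by subadditivity. It is symmetric, homogeneous, comparable to $\norm v$ and, as $A$ is abelian, subadditive. So it extends to a norm on $V$.

We check that $L(a_v)=N(v)+o(\norm v)$. Subadditivity gives $N(v)\leqslant L(a_v)+O(1)$. Conversely, given $\epsilon>0$, there are finitely many $v_i\in A$ such that every large $v\in A$ is within $\epsilon\norm v$ of a multiple $nv_i$. For large $v$, it follows that
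$$
L(a_v)\;\leqslant\; L(a_{nv_i})+C\epsilon\norm v\;\leqslant\; N(v)+C'\epsilon\norm v,
$$
with $C$ and $C'$ independent of $\epsilon$.

Now let $g\in G$ and $f\in F$, and choose $v\in A$ within bounded distance of $f\kappa(g)$. By (K2) and (K3), $L(g)=L(a_v)+O(1)$, and so
$$
L(g)=N\big(f\kappa(g)\big)+o(|g|),
$$
uniformly in $f$. Taking $g=a_{nw}$ with $w\in A$ and letting $n\to\infty$ shows that $N$ is $F$-invariant. Taking $f=1$ shows that $\alpha(L,N\circ\kappa)=0$.

If $P$ is the orthogonal projection onto a proper non-zero invariant subspace, the norms $\norm v+t\norm{Pv}$, $t>0$, form an unbounded family. If $F$ is irreducible, the John ellipsoid of an invariant norm is invariant and hence round. By John's theorem, each invariant norm is then within distance $\frac12\log\dim V$ of the Euclidean norm. Compactness follows from the Arzel\`a--Ascoli theorem. If $F$ is transitive on the sphere, every invariant norm is a multiple of the Euclidean one. If $F$ is irreducible but not transitive, the convex hull of a non-zero orbit is the unit ball of an invariant norm that is not Euclidean.
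\end{proof}

\begin{prop}\label{prop:models}
A model group of rank $r$ has a Cartan projection with $\dim V=r$. The group $F$ is irreducible if and only if the model group is. It is transitive on the sphere if and only if the model group is standard modulo a compact normal subgroup.
\end{prop}

\begin{proof}
{\em Type} (E). Let $V=\R^n$ and $\kappa(g)=g(0)$, and let $A$ be the group of translations in $G$. The group $F_0$ of linear parts is compact, and we set $F=\pm F_0$. Then (K1) and (K3) are clear. Write $G=A\Omega_0$ with $\Omega_0$ compact. Every $g$ differs by a bounded element from a translation $a_v$ with $v$ near $g(0)$. Every element of $Fv$ is the vector of a translation $ca_v^{\pm1}c\inv$ with $c\in\Omega_0$. This gives (K2).

For $n=1$, the group is standard and $F$ is transitive. For $n\geqslant2$, the sphere is connected, so $F$ is transitive if and only if $F_0$ is. In that case $A=\R^n$ and $G=F_0\ltimes\R^n$.

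{\em Type} (T). Take a loxodromic element $a$ and a vertex $o$ on its axis. Let $V=\R$, $F=\{\pm1\}$ and $\kappa(g)=d(o,go)$, and let $A$ correspond to $\langle a\rangle$. Every segment lies on a line, and every line is a translate of the axis of $a$. This gives (K2), and the other conditions are clear.

{\em Type} (S). Let $X$ be the product of the symmetric spaces or Bruhat--Tits buildings of the $M_i$. We use the Killing metric on symmetric spaces and chambers of diameter $1$ in buildings. These spaces are determined by the topological groups $M_i$ through their maximal compact subgroups. So conjugation extends the action of $M$ to a continuous, proper, cocompact isometric action of $G$ on $X$.

Fix a maximal flat $V$ with origin $o$, Weyl group $W$ and closed Weyl chamber $V^+$, and let $\kappa(x,y)\in V^+$ be the vector-valued distance. We use the following standard facts \cite{BT,KLM1,KLM2}.
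\begin{itemize}
\item $\kappa(y,x)\in-W\kappa(x,y)$ and $\kappa(gx,gy)=\theta(g)\kappa(x,y)$. Here $\theta$ is a homomorphism from $G$ to the finite group of orthogonal maps preserving $V^+$, and $\theta(G)$ normalises $W$.
\item For every $W$-invariant norm $N$, the function $N(\kappa(x,y))$ satisfies the triangle inequality.
\item Some subgroup of $M$ acts faithfully on $V$ as a closed cocompact group of translations, and $M$ can move any pair $(x,y)$ to a pair $(v,v+\kappa(x,y))$ in $V$.
\end{itemize}
Put $F=\pm W\theta(G)$ and $\kappa(g)=\kappa(o,go)$. Conditions (K1) and (K3) follow at once. Suppose that $\kappa(h)$ is within $R$ of $F\kappa(g)$. The point of a $W$-orbit nearest to $\kappa(h)$ lies in $V^+$. Hence, for some $c\in G$, the vector $\kappa(o,ho)$ is within $R$ of $\kappa(co,cgo)$ or of $\kappa(cgo,co)$. By the third fact, an element of $M$ carries $co$ and $cgo$ to within bounded distance of $o$ and $ho$, in some order. This is (K2).

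The space $V$ is a sum of pairwise non-isomorphic irreducible $W$-modules, one for each $M_i$, and $\theta(G)$ permutes them as $G$ permutes the $M_i$. This proves the statement on irreducibility. Being finite, $F$ is transitive on the sphere only when $r=1$. Then $X$ is a rank one symmetric space or a tree, and the image of $G$ in ${\sf Isom}(X)$ is standard.

Finally, the above shows that $F$ is transitive for each standard group. By Proposition \ref{prop:norms}(3), the same then holds for any model group that is standard modulo a compact normal subgroup.
\end{proof}

\begin{remark}
For $C_4\ltimes\Z^2$, Proposition \ref{prop:norms} bounds the diameter by $\log2$. This value is attained by the $\ell^1$- and $\ell^\infty$-norms, which answers the question in \cite[Section 4]{RZ}. Also, ${\sf SL}_3(\R)$ has property (PL) by \cite{Cor} but is not asymptotically spherical, which answers in part a question from \cite[Section 1]{RZ}.
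\end{remark}


\section{A classification in three cases}\label{sec:classification}

\thmclassification*

\begin{proof}
By Propositions \ref{prop:norms} and \ref{prop:models}, it suffices to assume that $G$ has bounded eccentricity and to show that, modulo a compact normal subgroup, it is a model group.

\medskip
{\em Case} (a). By Lemma \ref{lem:dichotomy}, $G^\circ$ is cocompact. So $G$ has a largest compact normal subgroup, and the quotient is a Lie group with finitely many components \cite{MZ}. We replace $G$ by this quotient. Every non-trivial closed normal subgroup is now cocompact.

Suppose that the solvable radical of $G^\circ$ is non-trivial. The last non-trivial term of its closed derived series is a connected abelian normal subgroup of $G$. Its maximal torus is normal and hence trivial, so this subgroup is a cocompact copy of $\R^n$. An extension of a compact group by a vector group splits, so $G=F_0\ltimes\R^n$ with $F_0$ compact. The kernel of the action of $F_0$ is normal in $G$ and thus trivial. Therefore $G$ is of type (E).

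Otherwise $G^\circ$ is semisimple. Its centre is not cocompact, since $G^\circ$ would then be compact by Weyl's theorem. So the centre is trivial. The product of the compact simple factors is normal and hence also trivial. Therefore $G$ is of type (S).

\medskip
{\em Case} (b). By case (a), we may assume that $G^\circ$ is compact and factor it out. We recall three facts.
\begin{itemize}
\item By \cite[Corollary 1.2]{CS}, a locally linear totally disconnected group $G$ has closed normal subgroups $E\leqslant G_1$, with $E$ elementary in the sense of \cite{Wes}, such that either $E$ has finite index or $G_1/E$ is a non-trivial finite direct product of non-archimedean simple groups as in (S).
\item Elementary groups are closed under extensions, closed subgroups and Hausdorff quotients. No non-discrete, compactly generated, topologically simple group is elementary \cite{Wes}.
\item By \cite[Theorem A]{CM}, a non-compact, compactly generated, totally disconnected group has an infinite discrete quotient, or it has a closed cocompact normal subgroup with a non-discrete, compactly generated, topologically simple quotient.
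\end{itemize}
If $E$ has infinite index, then $G_1/E$ is not compact. By Lemma \ref{lem:dichotomy}, $E$ is compact and $G_1$ is cocompact, so $G/E$ is of type (S).

If $E$ has finite index, then $G$ is elementary and so has an infinite discrete quotient $\Gamma$. The kernel is compact by Lemma \ref{lem:dichotomy}. Thus $\Gamma$ has bounded eccentricity and is not of intermediate growth. By Theorem \ref{thm:universal}, it has polynomial growth. By Gromov's theorem \cite{Gro81}, it has a nilpotent normal subgroup $\Lambda$ of finite index. As $\Lambda/[\Lambda,\Lambda]$ is infinite, Lemma \ref{lem:dichotomy} shows that $[\Lambda,\Lambda]$ is finite. So $\Gamma$ is virtually abelian. It is therefore crystallographic modulo a finite normal subgroup, and crystallographic groups are of type (E).

\medskip
{\em Case} (c). The displacement of a base point is a gauge, and it grows linearly along the powers of a loxodromic element $a$. By Lemma \ref{lem:dichotomy}, it is full. So $G$ embeds quasi-isometrically in a hyperbolic space and is itself hyperbolic. By \cite[Corollary 2.6]{CCMT}, it acts continuously, properly and cocompactly on a proper geodesic hyperbolic space $X$, on which $a$ is again loxodromic. Fix $o\in X$. If $\partial X$ has two points, then $G$ is a closed cocompact subgroup of ${\sf Isom}(\R)$ modulo a compact normal subgroup \cite[Section 1.1]{CCMT}. So assume that $\partial X$ has more than two points.

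Suppose that $G$ fixes $\xi\in\partial X$, and let $f$ be a Busemann function at $\xi$. Then $q(g)=f(go)-f(o)$ satisfies $q(gh)=q(g)+q(h)+O(1)$, and $|q|$ grows linearly along the powers of $a$. So $|q|$ is a full gauge and $q$ embeds $G$ quasi-isometrically in $\R$. This contradicts our assumption on $\partial X$. Hence the action is of general type. The pairs $(b^-,b^+)$ of fixed points of loxodromic elements $b$ are then dense in $\partial X\times\partial X$ \cite[Section 8.2]{Gro87}.

\begin{claim}
For every loxodromic $b$, there is $h\in G$ with $h\{a^-,a^+\}=\{b^-,b^+\}$.
\end{claim}

\begin{proof}[Proof of claim]
Let $\lambda_a$ and $\lambda_b$ be geodesic lines joining the fixed points of $a$ and of $b$. They are at finite Hausdorff distance from $\langle a\rangle o$ and $\langle b\rangle o$, respectively. Let $\pi\colon X\to\lambda_b\cong\R$ be a nearest point projection. It is coarsely Lipschitz, so
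$$
L(g)=\sup_{h\in G}|\pi(hgo)-\pi(ho)|
$$
is a gauge. As $L(b^n)$ grows linearly, $L$ is full, and in particular $L(a^n)\to\infty$. So there are $h_n\in G$ such that the diameter of $\pi(h_n\lambda_a)$ tends to infinity. By hyperbolicity, $h_n\lambda_a$ and $\lambda_b$ contain segments whose lengths tend to infinity and which lie at uniformly bounded Hausdorff distance from each other. Multiplying $h_n$ by a power of $b$ on the left and a power of $a$ on the right, we may assume that these segments are centred at bounded distance from both $o$ and $h_no$. By properness, a subsequence of $(h_n)$ converges to some $h$. Then $h\lambda_a$ is at finite Hausdorff distance from $\lambda_b$.
\end{proof}

By the claim, any pair $\{\xi,\eta\}$ of distinct boundary points is a limit of pairs $h_n\{a^-,a^+\}$. The lines $h_n\lambda_a$ then meet a fixed ball. After multiplication on the right by powers of $a$, the $h_n$ are bounded, and a limit point $h$ satisfies $h\{a^-,a^+\}=\{\xi,\eta\}$. Applying this to two distinct points of the orbit $Ga^+$, we find that $a^-\in Ga^+$. So $G$ is transitive on $\partial X$.

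By \cite[Theorems D and 8.1]{CCMT}, a non-elementary hyperbolic locally compact group that is transitive on its boundary is, modulo a compact normal subgroup, either of type (T) or the group of all, or of all orientation-preserving, isometries of a rank one symmetric space of non-compact type. Each of these is a model group.
\end{proof}

Corollary \ref{cor:discrete} follows, since the discrete model groups are exactly the crystallographic groups, and the discrete standard groups are $\Z$ and $D_\infty$.

Let us describe what remains. Every group $G$ has a non-compact quotient whose non-trivial closed normal subgroups are all cocompact \cite{CM}. Under bounded eccentricity, the kernel is compact by Lemma \ref{lem:dichotomy}. By \cite[Theorem E]{CM} and Theorem \ref{thm:classification}, any further example is thus, modulo a compact normal subgroup, of one of two kinds.
\begin{itemize}
\item A finitely generated just infinite group of intermediate growth.
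\item A non-discrete totally disconnected group with a cocompact normal subgroup that is a quasi-product of topologically simple groups.
\end{itemize}
The best known groups of the first kind are not examples.

\begin{prop}
No finitely generated branch group, and in particular not the first Grigorchuk group, has bounded eccentricity.
\end{prop}

\begin{proof}
For arbitrarily large $k$, a branch group $\Gamma$ has a normal subgroup $R=R_1\times\cdots\times R_k$ of finite index whose factors are infinite and permuted transitively by conjugation. For $g=(g_1,\ldots,g_k)\in R$, set $L(g)=\sum_i|g_i|$ and $L'(g)=\max_i|g_i|$, where $|\cdot|$ is the word length of $\Gamma$. Both functions change by bounded amounts under conjugation by the elements $t$ of a fixed transversal. So they extend to full gauges on $\Gamma$ by $L(gt)=L(g)$ and $L'(gt)=L'(g)$. The ratio $L/L'$ equals $1$ on $R_1\setminus\{1\}$. It tends to $k$ when $g_1\to\infty$ and the $g_i$ are the conjugates of $g_1$ by suitable fixed elements. Hence $\alpha(L,L')\geqslant\log k$.
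\end{proof}

\begin{question}
Is every asymptotically spherical locally compact group standard modulo a compact normal subgroup? Can a finitely generated group of intermediate growth have bounded eccentricity?
\end{question}


\section{Coarsely two-point homogeneous groups}\label{sec:twopoint}

Call a gauge {\em geodesic} if it has the form $\ell(g)=d(o,go)$ for a continuous, proper, cocompact isometric action on a geodesic space. Such gauges are full, and they always exist \cite[Proposition 2.1]{CCMT}. If $\ell$ is geodesic and $0\leqslant t\leqslant\ell(g)$, then a point at distance $t$ from $o$ on a geodesic to $go$ gives a factorisation
\begin{equation}\label{eq:split}
g=g_t'g_t'',\qquad\ell(g_t')=t+O(1),\qquad\ell(g_t'')=\ell(g)-t+O(1).
\end{equation}

\begin{lemma}\label{lem:fekete}
Suppose that $G$ is coarsely two-point homogeneous and that $\ell$ is a geodesic gauge.
\begin{enumerate}
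\item The condition of Definition \ref{def:twopoint} holds for $\ell$.
\item For every gauge $L$, the limit $\lambda=\lim_{g\to\infty}L(g)/\ell(g)$ exists, and $L\geqslant\lambda\ell-O(1)$.
\end{enumerate}
In particular, $G$ is asymptotically spherical.
\end{lemma}

\begin{proof}
Let $\ell_0$ be a length function as in Definition \ref{def:twopoint}. Suppose that $|\ell(g)-\ell(h)|\leqslant R$ and, by symmetry, that $\ell_0(h)\leqslant\ell_0(g)$. Factor $g$ as in \eqref{eq:split} along a fixed geodesic. As $t$ increases in unit steps, $\ell_0(g_t')$ moves in bounded steps from $O(1)$ to $\ell_0(g)+O(1)$. So $\ell_0(g_t')=\ell_0(h)+O(1)$ for some $t$, whence $h\in\Omega(g_t')^\pm\Omega$ for a fixed compact set $\Omega$. It follows that $t=\ell(h)+O(1)$. Thus $g_t''$ lies in a compact set depending only on $R$, which proves (1).

Choose $g_n$ with $\ell(g_n)=n+O(1)$ and put $\psi(n)=L(g_n)$. By (1), we have $L(g)=\psi(\lfloor\ell(g)\rfloor)+O(1)$. By \eqref{eq:split}, $\psi(m+n)\leqslant\psi(m)+\psi(n)+C$ for some $C$. Hence $(\psi(n)+C)/n$ converges to its infimum, which proves (2).
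\end{proof}

\thmtwopoint*

\begin{proof}
For a standard group, $F$ is transitive on spheres by Proposition \ref{prop:models}. So (K2) gives the required property for the full gauge $\norm{\kappa(g)}$.

Conversely, suppose that $G$ is coarsely two-point homogeneous. It is asymptotically spherical by Lemma \ref{lem:fekete}. By case (a) of Theorem \ref{thm:classification}, we may assume that $G^\circ$ is compact and, factoring it out, that $G$ is totally disconnected. We shall verify hypothesis (c).

Let $X$ be a Cayley--Abels graph for $G$. This is a connected locally finite graph on which $G$ acts vertex-transitively with compact open stabilisers $G_x$. Fix a vertex $o$ and put $K=G_o$. By Lemma \ref{lem:fekete}(1), there is $\rho$ with the following property.
\begin{itemize}
\item[($*$)] If $x,y,x',y'$ are vertices with $d(x,y)=d(x',y')$, then some element of $G$ carries $x$ and $y$ to within distance $\rho$ of $x'$ and $y'$, in some order.
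\end{itemize}
A compact set $\Omega$ is covered by finitely many cosets $Kc_i$ and by finitely many cosets $c_j'K$. So $\Omega g^\pm\Omega$ is covered by a bounded number of double cosets of $K$. Hence there is $\nu$ such that $K$ has at most $\nu$ orbits on each sphere about $o$.

\begin{claim}\label{claim:axis}
There are a geodesic line $(z_t)_{t\in\Z}$, an element $a\in G$ and an integer $\tau\geqslant1$ with $az_t=z_{t+\tau}$ for all $t$.
\end{claim}

\begin{proof}[Proof of claim]
A geodesic ray $(x_n)$ defines a Busemann function $b(x)=\lim_n(d(x,x_n)-n)$. Let $\mathcal B$ be the set of these functions modulo constants. The group $G$ acts on $\mathcal B$. For any ray, the integers $d(o,x_n)-n$ are non-increasing and eventually constant. So every element of $\mathcal B$ comes from a ray starting at $o$.

Among any $\nu+1$ rays starting at $o$, there are two, $(x_n)$ and $(x_n')$, such that $x_n'\in Kx_n$ for infinitely many $n$. Write $x_n'=k_nx_n$ and pass to a subsequence along which $k_n\to k$. For each vertex $x$, we have $k_n\inv x=k\inv x$ eventually. The Busemann functions of the two rays therefore satisfy $b'(x)=b(k\inv x)$. So $K$ has at most $\nu$ orbits on $\mathcal B$. Equivalently, $G$ has at most $\nu$ orbits on pairs consisting of a vertex and an element of $\mathcal B$.

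Fix a ray $(x_n)$ with Busemann function $b$. Two of the pairs $(x_n,b)$ lie in the same orbit. So there are $i<j$ and $a\in G$ such that $ax_i=x_j$ and $b\circ a-b$ is constant. This constant equals $b(x_j)-b(x_i)=-\tau$, where $\tau=j-i$. As $b$ is $1$-Lipschitz, $d(x_i,a^nx_i)\geqslant n\tau$ for all $n\geqslant0$. The translates of the path $x_i,\ldots,x_j$ by the powers of $a$ thus form the required line.
\end{proof}

For vertices $x$ and $y$, let $m(x,y)=[G_x:G_x\cap G_y]$ be the size of the orbit $G_xy$. Then $m$ is $G$-invariant and $m(x,z)\leqslant m(x,y)m(y,z)$. It is also symmetric, because $G$ is unimodular by Lemma \ref{lem:dichotomy}. So moving $x$ or $y$ by a bounded distance changes $m(x,y)$ by a bounded factor.

By Willis' theory of tidy subgroups \cite{Wil,Mol}, there are a compact open subgroup $U$ and $s\geqslant1$ with $[U:U\cap a^nUa^{-n}]=s^n$ for all $n\geqslant0$. Since $U$ is commensurate with $G_{z_0}$, we get $m(z_0,z_{n\tau})\asymp s^n$. Here $\asymp$ denotes equality up to a bounded factor. With $\sigma=s^{1/\tau}$, property ($*$) now gives
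\begin{equation}\label{eq:orbits}
m(x,y)\asymp\sigma^{d(x,y)}\qquad\text{for all vertices }x,y.
\end{equation}
Since a sphere consists of at most $\nu$ orbits, a sphere of radius $n$ has $O(\sigma^n)$ vertices.

For vertices $x,z$ at distance $n$, an integer $0\leqslant t\leqslant n$ and $R\geqslant0$, consider the set of vertices
$$
J_R(x,z,t)=\big\{y\;\big|\;d(x,y)\leqslant t+R\;\;\&\;\;d(y,z)\leqslant n-t+R\big\}.
$$

\begin{claim}\label{claim:thin}
The diameter of $J_R(x,z,t)$ is bounded in terms of $R$ alone.
\end{claim}

\begin{proof}[Proof of claim]
We first bound the cardinality. Count the pairs $(y,z')$ with $z'\in G_xz$ and $y\in J_R(x,z',t)$. Their number is $m(x,z)\cdot|J_R(x,z,t)|$. For such a pair, $d(x,y)$ is within $R$ of $t$, and $d(y,z')$ is within $R$ of $n-t$. So the number of pairs is $O_R(\sigma^t\sigma^{n-t})$. By \eqref{eq:orbits}, the cardinality of $J_R(x,z,t)$ is bounded in terms of $R$.

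Let $Y_R$ be the set of vertices $y$ such that $d(y,z_{-k})\leqslant k+R$ and $d(y,z_k)\leqslant k+R$ for all sufficiently large $k$. Every finite subset of $Y_R$ lies in $J_R(z_{-k},z_k,k)$ for some $k$. Hence $Y_R$ is finite.

By ($*$), some element of $G$ maps $J_R(x,z,t)$ into $J_{R+\rho}(z_0,z_n,t')$, where $t'$ is $t$ or $n-t$. A power of $a$ moves $z_{t'}$ to some $z_i$ with $0\leqslant i<\tau$. By the triangle inequality along the line, this power maps $J_{R+\rho}(z_0,z_n,t')$ into $Y_{R+\rho+\tau}$. So the diameter of $J_R(x,z,t)$ is at most that of the finite set $Y_{R+\rho+\tau}$.
\end{proof}

Consider two geodesics in the metric graph $X$ with common endpoints, which may lie inside edges. Any two points on them at the same distance from the initial point are within $\frac12$ of a single set $J_4(x,z,t)$. By Claim \ref{claim:thin}, geodesic bigons in $X$ are uniformly thin. A theorem of P. Papasoglu \cite[Theorem 1.4]{Pap}, which is valid for all connected graphs (see \cite{CN}), then shows that $X$ is hyperbolic. The element $a$ of Claim \ref{claim:axis} is loxodromic. So case (c) of Theorem \ref{thm:classification} applies, and $G$ is standard modulo a compact normal subgroup.
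\end{proof}

\corspaces*

\begin{proof}
The group $G={\sf Isom}(X)$ is metrisable and locally compact, and it acts properly on $X$. Taking $x=y$ and $x'=y'$ in the hypothesis shows that the action is cocompact. So $G$ is compactly generated and not compact, and $\ell_1(g)=d(o,go)$ is a geodesic gauge. If $|\ell_1(g)-\ell_1(h)|\leqslant R$, we may shorten one of the geodesics $[o,go]$ and $[o,ho]$ by at most $R$ and apply the hypothesis. Thus $G$ is coarsely two-point homogeneous.

By Theorem \ref{thm:twopoint}, $G$ acts continuously, properly and cocompactly on a space $Y$ as in the statement. Fix $p\in Y$ and let $\ell_2(g)=d(p,gp)$, which is another geodesic gauge. Let $\lambda=\lim\ell_2/\ell_1>0$. Applying Lemma \ref{lem:fekete}(2) in both directions gives
$$
\ell_2\geqslant\lambda\ell_1-O(1)\qquad\text{and}\qquad\ell_1\geqslant\lambda\inv\ell_2-O(1).
$$
Hence $\ell_2=\lambda\ell_1+O(1)$. For each $x\in X$, choose $g\in G$ with $go$ at bounded distance from $x$ and set $\phi(x)=gp$. This map has the required properties.
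\end{proof}


\end{document}
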